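\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}

\title{The Optimal Survival Time of a Toric Code in an Unknown Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the 2D toric code can store quantum information when its stabilizer strengths are chosen freely within a factor of two, and it is then exposed to the worst static magnetic field along one axis, together with errors in those strengths. For an $N\times N$ lattice and a perturbation $R\gg1$ times weaker than the stabilizers, the optimal survival time $T$ obeys $\log T=\Theta(R\log^2\!R\cdot N/\log N)$ at large even $N$. Earlier guarantees that hold for every field were logarithmic in $N$. The optimum is reached without disorder, by arranging the strengths in constant blocks and taking a majority vote over their interfaces. No other strengths, and no other recovery operation, improve this scaling. For a Majorana chain, the same construction gives an exponential survival time under every weak quadratic perturbation of finite range.
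\end{abstract}

\maketitle

A passive quantum memory holds its data in the ground space of a Hamiltonian and is corrected only once, when it is read \cite{kitaev,dennis}. The Hamiltonian built in a laboratory never quite equals the intended one. For the toric code, weak perturbations barely split the ground space \cite{bhm}, but a user who does not know the perturbation prepares the unperturbed code state. That state contains a finite density of anyons, which move. How long does the information last, and how much can be gained by designing the strengths of the stabilizers?

General few-body perturbations can defeat standard decoders in a time $O(\log N)$, and uneven strengths have been argued to be no remedy against that class \cite{pksc}. Kay \cite{kay} studied the more common problem of a magnetic field along one axis. He obtained a survival time $\Omega(\log N)$ for every such field, and a polynomial time for almost all instances with random strengths. The latter relies on Anderson localization, as proposed in \cite{wp,stark}. For the closely related Majorana chain, Bravyi and K\"onig \cite{bk} proved an exponential disorder-averaged storage time, assuming a multi-point localization condition (see \cite{sw} for bounds on related correlators). Exponential growth has also been found when the recovery is optimized for a specified family of quenches \cite{mazza}. To our knowledge, nothing better than $\log N$ has been shown to hold for all fields at once.

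This paper raises that guarantee to $\exp(\Omega(N/\log N))$, with explicit strengths and no localization hypothesis. We also prove a matching upper bound, for arbitrary strengths and recovery operations, when the perturbation may miscalibrate the strengths as well. The protection rests on a mechanism identified by Olund, Yao and Kemp \cite{oyk}: the spin at the interface of two uniform Ising chains with different couplings is almost conserved. We need, and prove, a bound on the joint failure of many such spins that is uniform in the field. The upper bound develops the idea of \cite{pksc} that different perturbations can leave the same syndrome with different logical effects.

{\em The Toric Code} has a qubit on each edge of an $N\times N$ periodic lattice. We use the basis of \cite{kay}, in which every stabilizer $K_n$ acts as $Z$ on the qubits to its left and right, and as $X$ on those above and below. The lattice splits into $2N$ rows, each an alternating ring of $N$ qubits and $N$ stabilizers. We call the stabilizer positions {\em sites}. Qubit $n$ of a row lies between sites $n-1$ and $n$, and $X_n$ anticommutes with those two stabilizers only. The product of all the $X_n$ in a row acts on the code space as the logical operator $\bar X_1$ for the $N$ rows of faces, and as $\bar X_2$ for the $N$ rows of vertices.

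A code state evolves for a time $t$ under $H+V$, where
\begin{equation}
H=-\sum_n\Delta_nK_n,\qquad V=\sum_n(\delta_nX_n-\mu_nK_n). \label{eqn:model}
\end{equation}
We choose the strengths $\Delta_n\in[\Delta,2\Delta]$. An adversary, who knows them, then chooses any $|\delta_n|,|\mu_n|\leq\delta$. The fields of \cite{kay} are the case $\mu_n=0$. Set $R=\Delta/\delta$. A {\em read-out} is any quantum channel back to the code space. It may depend on the $\Delta_n$, $\delta$ and $t$, but not on $V$. We prove two statements, in which $c$ and $C$ are universal positive constants and logarithms are natural.

(A) Let $R\geq e^{16}$, $0<\epsilon<1$ and $N\geq C\log(2/\epsilon)$. There are explicit strengths for which syndrome measurement and a Pauli correction return every code state with fidelity at least $1-\epsilon$, for every $V$, whenever
\begin{equation}
\log(\Delta t)\leq cN\log R\cdot\min\left\{1,\frac{R\log R}{\log(N/\epsilon)}\right\}. \label{eqn:lower}
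\end{equation}

(B) Let $R\geq2$, and let $N$ be even with $\log N\geq360R\log(200R)$. Take any strengths, any read-out, and any time with
\begin{equation}
\log(\Delta t)\geq CR\log^2\!R\;\frac{N}{\log N}. \label{eqn:upper}
\end{equation}
Then some $V$ and some code state give a fidelity of at most $\frac12(1+e^{-\sqrt N/16})$.

Let $T$ be the longest time, over all choices of strengths, up to which a fidelity of $0.99$ can be guaranteed. Where both statements apply, they give
$$
\log(\Delta T)=\Theta\!\left(R\log^2\!R\;\frac{N}{\log N}\right).
$$

{\em Reduction to Ising rings:} As in \cite{kay}, each row behaves as an independent transverse Ising ring,
$$
H_I=-\sum_{n=1}^N(\Delta_n+\mu_n)Z_nZ_{n+1}+\sum_{n=1}^N\delta_nX_n .
$$
To see this, let $E$ be a pattern of bit flips and $\ket\psi$ a code state. Then $K_n$ and $X_n$ act on the vectors $X_E\ket\psi$ exactly as $Z_nZ_{n+1}$ and $X_n$ act on the basis states $\ket E$. The evolved state is therefore a sum of the $X_E\ket\psi$, with a coefficient that is the product over rows of
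$$
\alpha(E)=\bra Ee^{-iH_It}\ket0^{\otimes N}.
$$

A syndrome $s$ on one row is consistent with two complementary patterns. Suppose the read-out corrects $E_s$ rather than $\bar E_s$, and that $\sum_s|\alpha(\bar E_s)|^2\leq p$ in every row. A joint eigenstate of $\bar X_1$ and $\bar X_2$ is returned unchanged, while a row whose logical operator has eigenvalue $x=\pm1$ leaves the measurement record
$$
\ket{\phi_x}=\sum_s\big(\alpha(E_s)+x\,\alpha(\bar E_s)\big)\ket s .
$$
This is a unit vector because $X^{\otimes N}$ commutes with $H_I$. Moreover $\|\phi_+-\phi_-\|\leq2\sqrt p$. The record of all $2N$ rows is thus within $4N\sqrt p$ of a fixed vector, whatever the eigenvalues. Hence every code state is recovered with fidelity
\begin{equation}
F\geq1-16N^2p. \label{eqn:fid}
\end{equation}
For a single ring the same argument gives $F\geq1-4p$.

{\em Blocks of constant strength:} Choose an even integer $2\leq M\leq R/250$ and a multiple $B$ of $M$, and set $L=\lfloor N/B\rfloor$. Divide each row into $B$ consecutive blocks of $L$ or $L+1$ sites. For $0\leq i<M/2$, give all sites in block $j$ the strength
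$$
\begin{cases}
\Delta+160\,i\,\delta & \text{if } j\equiv2i \pmod M,\\
2\Delta-160\,i\,\delta & \text{if } j\equiv2i+1 \pmod M.
\end{cases}
$$
Even and odd blocks differ in strength by more than $\Delta/4$, and any two distinct strengths differ by at least $160\delta$. The $B$ qubits that lie between blocks are the {\em interface qubits}. Let $Q$ count how many of them are flipped. The read-out takes $E_s$ to be the pattern with the smaller $Q$, breaking ties arbitrarily, so we may take $p=\Pr(Q\geq B/2)$. This is minimum weight matching along each row, with weight zero inside the blocks.

The idea is that an interface qubit can flip in only two ways. A pair of anyons may be created across it, with an amplitude of order $1/R$, or an anyon may tunnel through $M-1$ blocks to the next one of the same strength. We will prove that
\begin{equation}
p\leq R^{-B/(16r)}\quad\text{whenever}\quad\Delta t\leq R^{ML/(32r)}, \label{eqn:row}
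\end{equation}
provided $R\geq e^{16r}$ and $L\geq\max\{2,r\}$. Here $r$ is the range of the perturbation, defined below, and $r=1$ for Eq.~(\ref{eqn:model}).

{\em Fermions:} Define the Majorana operators \cite{lsm}
$$
c_{2n-1}=\Big(\prod_{m<n}X_m\Big)Z_n,\qquad c_{2n}=\Big(\prod_{m<n}X_m\Big)Y_n .
$$
On the eigenspace $X^{\otimes N}=x$, extend the index to all integers by $c_{j+2N}=-xc_j$. Then $ic_{2n-1}c_{2n}=X_n$ and $ic_{2n}c_{2n+1}=Z_nZ_{n+1}$ for every $n$. Assign $c_{2n}$ and $c_{2n+1}$ to site $n$. A bilinear joining sites $n<n'$ is a product of consecutive such terms, up to a phase. It is therefore a Pauli string, independent of $x$, that applies bit flips to qubits $n+1,\ldots,n'$.

We regard the sites as lying on an infinite line. For a real antisymmetric matrix $y$ that is invariant under a shift by $N$ sites and has summable rows, put
$$
\hat y=\frac i4\sum_{j=1}^{2N}\sum_{k\in\mathbb Z}y_{jk}c_jc_k .
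$$
On each eigenspace this is the usual quadratic form of the $2N\times2N$ matrix $\sum_m(-x)^my_{j,k+2Nm}$. This folding respects matrix products, so the standard rule
$$
e^{-i\hat a}\,\hat y\,e^{i\hat a}=\widehat{e^aye^{-a}}
$$
holds. Write $y_{nn'}$ for the $2\times2$ submatrix between two sites, and $|y_{nn'}|$ for its Frobenius norm.

Now $H_I=\hat h_0+\hat v$, where $h_0$ is diagonal in the sites, with entries $2\Delta_n\Omega$ and $\Omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The perturbation satisfies
\begin{equation}
\sum_{n'}|v_{nn'}|\leq7\delta,\qquad v_{nn'}=0\ \text{ if }|n-n'|>r, \label{eqn:class}
\end{equation}
with $r=1$. We use nothing else about $v$, so Eq.~(\ref{eqn:row}) will hold for every quadratic perturbation that obeys Eq.~(\ref{eqn:class}).

{\em Decoupling:} We need a convergent Schrieffer-Wolff transformation \cite{schrieffer}. Take a periodic set of sites, divided into periodic classes such that the strengths in different classes differ by at least $g$. Let $\Pi$ delete the entries between different classes. Take symmetric periodic weights $w\geq1$ with $w(n,n)=1$ and $w(n,n'')\leq w(n,n')w(n',n'')$. The norm
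$$
\|y\|_w=\sup_n\sum_{n'}w(n,n')\,|y_{nn'}|
$$
is then submultiplicative. We claim that if $\nu=\|v\|_w\leq g/20$, there are periodic real antisymmetric matrices $a$ and $v'=\Pi v'$ with
\begin{equation}
\begin{gathered}
e^{-a}(h_0+v)e^a=h_0+\Pi v+v',\\
\|a\|_w\leq\nu/g,\qquad\|v'\|_w\leq5\nu^2/g .
\end{gathered}\label{eqn:sw}
\end{equation}

For antisymmetric $y$ with $\Pi y=0$, consider the equation $[h_0,a]=-y$, that is,
$$
2\Delta_n\Omega a_{nn'}-2\Delta_{n'}a_{nn'}\Omega=-y_{nn'} .
$$
The left side acts as $2(\Delta_n\mp\Delta_{n'})\Omega$ on the orthogonal spaces of matrices that commute and anticommute with $\Omega$. There is thus a unique solution with $\Pi a=0$. It is antisymmetric, and $\|a\|_w\leq\|y\|_w/(2g)$. The map $\mathcal D=[\,\cdot\,,a]$ has norm at most $\|y\|_w/g$, and
\begin{gather*}
e^{-a}(h_0+v)e^a=h_0+v-y+\Phi(y),\\
\Phi(y)=(e^{\mathcal D}-1)v-\sum_{k\geq1}\frac{\mathcal D^ky}{(k+1)!}.
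\end{gather*}
As a power series in $y$, $\Phi$ is majorized by
$$
\varphi(z)=\nu(e^{z/g}-1)+g(e^{z/g}-1-z/g),\qquad z=\|y\|_w .
$$
Since $\varphi(2\nu)\leq5\nu^2/g\leq\nu$ and $\varphi'(2\nu)<\frac12$, the map $y\mapsto(1-\Pi)(v+\Phi(y))$ is a contraction of the ball $\|y\|_w\leq2\nu$. Its fixed point gives Eq.~(\ref{eqn:sw}), with $v'=\Pi\Phi(y)$.

We apply this twice. Set $u=R^{1/(8r)}\geq e^2$. First take all sites, with the even and odd blocks as the two classes, $g=\Delta/4$ and $w_1=u^{2|n-n'|}$. Then $\nu\leq7\delta R^{1/4}\leq g/20$. We obtain a generator with $\|a_1\|_{w_1}\leq1/20$ and a remainder with $\|v'\|_{w_1}\leq980\,\delta R^{-1/2}\leq\delta$.

The even and odd blocks are now decoupled, and we treat each of the two sets separately. Take the distinct strengths as classes, $g=160\delta$ and $w_2=u^{2d(n,n')}$. Here $d(n,n')$ counts the sites between $n$ and $n'$ that belong to the other set. Because $L\geq r$, all nonzero entries of $\Pi v$ have $d=0$. Also $w_2\leq w_1$, so the perturbation left by the first step has $w_2$-norm at most $8\delta=g/20$. We obtain $\|a_2\|_{w_2}\leq1/20$ and
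\begin{equation}
e^{-iH_It}=e^{-i\hat a_1}e^{-i\hat a_2}e^{-it(\hat h_0+\hat v_2)}e^{i\hat a_2}e^{i\hat a_1}, \label{eqn:five}
\end{equation}
where $\|v_2\|_{w_2}\leq10\delta$ and $v_2$ only joins sites of equal strength.

{\em A lower bound:} To count flips we conjugate by $u^Q$, in the manner of Combes and Thomas \cite{ct}. Let $\iota(n,n')$ be the number of interfaces between two sites on the line. A bilinear joining them changes $Q$ by at most $\iota$, so the conjugation changes it by at most $u^\iota-1$ in norm. Therefore
$$
\|u^Q\hat yu^{-Q}-\hat y\|\leq\chi(y):=\sum_{n=1}^N\sum_{n'>n}|y_{nn'}|\,\big(u^{\iota(n,n')}-1\big).
$$
As $\hat y$ is Hermitian, the Dyson series gives
\begin{equation}
\|u^Qe^{-it\hat y}u^{-Q}\|\leq e^{|t|\chi(y)} . \label{eqn:tilt}
\end{equation}

Clearly $\chi(h_0)=0$. Every pair contributing to $\chi(a_1)$ has $n<q\leq n'$ for some interface qubit $q$, and $\iota\leq n'-n$. Summing over the $B$ interfaces,
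$$
\chi(a_1)\leq B\|a_1\|_{w_1}\sum_{n<q}u^{-(q-n)}\leq B/20 .
$$
An entry of $a_2$ or $v_2$ that passes over $k$ blocks of the other set has $\iota=2k$ and $w_2\geq u^{2kL}$. Only $k\geq1$ contributes, and for $v_2$ this forces $k\geq M/2$. Using $N\leq B(L+1)$,
\begin{align*}
\chi(a_2)&\leq\tfrac1{20}B(L+1)u^{-2(L-1)}\leq B/20,\\
\chi(v_2)&\leq10\,\delta B(L+1)u^{-M(L-1)} .
\end{align*}
The times in Eq.~(\ref{eqn:row}) satisfy $\Delta t\leq u^{ML/4}$. Since $L,M\geq2$ and $u\geq e^2$, they give
$$
t\chi(v_2)\leq(10B/R)(L+1)e^{-L}\leq B/4 .
$$
Applying Eq.~(\ref{eqn:tilt}) to the five factors of Eq.~(\ref{eqn:five}) shows that $\|u^Qe^{-iH_It}\ket0^{\otimes N}\|\leq e^{B/2}$. Markov's inequality now yields
$$
\Pr(Q\geq B/2)\leq(e/u)^B\leq u^{-B/2},
$$
which is Eq.~(\ref{eqn:row}).

To deduce (A), take $r=1$ and let $B_0$ be the least even integer that is at least $16\log(16N^2/\epsilon)/\log R$. Set $M=\min\{B_0,2\lfloor R/500\rfloor\}$, and let $B\leq2B_0$ be the least multiple of $M$ that is at least $B_0$. The assumption on $N$ ensures $L\geq2$, and Eqs.~(\ref{eqn:fid}) and (\ref{eqn:row}) give $F\geq1-\epsilon$. If $M=B_0$, then $ML\geq N/2$. Otherwise $B_0\geq4$, so that $B_0\leq C\log(N/\epsilon)/\log R$ and
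$$
ML\geq\frac{MN}{4B_0}\geq\frac{cNR\log R}{\log(N/\epsilon)} .
$$
This proves Eq.~(\ref{eqn:lower}). Even two strengths ($M=2$) suffice for a survival time $\exp(\Omega(N/\log N))$.

{\em Other geometries:} The factor $\log N$ arises because all $2N$ rows must be corrected. For a single ring and fixed $\epsilon$, a constant $B$ suffices, and the survival time is $\Delta^{-1}R^{\Omega(N)}$. This also covers the open Majorana chain, which is a ring in which one site has strength zero. Place that site in an even block, and make it a class of its own in the second decoupling. All the estimates are unchanged. The perturbations of \cite{bk} have range $r=2$, so suitable stabilizer strengths give an exponential storage time for every sufficiently weak instance of them.

Similarly, if the torus is closed horizontally with a shift of one lattice spacing (compare \cite{xzzx}), the rows merge into two rings of $N^2$ sites. The survival time is then $\Delta^{-1}R^{\Omega(N^2)}$.

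{\em An upper bound:} We turn to (B), so the strengths are now arbitrary. It is enough to find, for each row of faces, two allowed perturbations $V_0$ and $V_1$ whose amplitudes at time $t$ satisfy
\begin{equation}
\beta=\sum_E|\alpha_0(E)\,\alpha_1(\bar E)|\geq\tfrac12N^{-1/4} . \label{eqn:beta}
\end{equation}
To see why, choose $V_0$ or $V_1$ with equal probability, independently in each such row, and leave the other rows unperturbed. Also give each field an independent random sign. Reversing $\delta_n$ conjugates $H_I$ by $Z_n$, which changes the sign of $\alpha(E)$ when $n\in E$. On average, each row therefore suffers the error $X_E$ with probability $\pi(E)=\frac12(|\alpha_0(E)|^2+|\alpha_1(E)|^2)$. By Cauchy-Schwarz,
\begin{align*}
\sum_E\min\{\pi(E),\pi(\bar E)\}&\geq\tfrac12\sum_E\min\{|\alpha_0(E)|^2,|\alpha_1(\bar E)|^2\}\\
&\geq\beta^2/4\geq N^{-1/2}/16 .
\end{align*}
With at least this probability, the row's error is drawn from a distribution that is invariant under $E\mapsto\bar E$. If this happens in any row, $\ket\psi$ and $\bar X_1\ket\psi$ give the same output. The two averaged outputs are thus within trace distance $e^{-\sqrt N/16}$. Choose the two inputs to be orthogonal. Under any read-out their averaged fidelities sum to at most $1+e^{-\sqrt N/16}$, and (B) follows.

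{\em Dividing a row:} We will cross the whole row using a few pair creations and a few tunnelling events. Give two sites the same color if their positions have the same parity and their values of $\lfloor10\Delta_n/\delta\rfloor$ agree. There are at most $22R$ colors. Cut the row into
$$
m=\left\lfloor\frac{\log N}{180R\log(200R)}\right\rfloor\geq2
$$
arcs, each of at most $\ell=\lceil N/m\rceil$ sites.

Call the first site of each arc a {\em post}, and scan the rest of the arc as follows. Let $n$ be the first unassigned site. If its color occurs fewer than three times among the unassigned sites of the arc, make $n$ a post. Otherwise let $n'$ be the last occurrence. Call $n$ and $n'$ {\em ports}, call the sites strictly between them a {\em tunnel}, and make $n'+1$ a post. Every tunnel thus contains a site of the same color as its two ports.

A qubit next to a post is a {\em junction}. In each arc, every color accounts for at most two junctions, and there is at most one more at the end. The total number $k$ of junctions therefore obeys $k\leq45Rm$, which gives
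\begin{equation}
(200R)^{-k}\geq N^{-1/4} . \label{eqn:count}
\end{equation}
Consecutive posts are either adjacent, with one junction between them, or at even distance, with two. As $N$ is even, so is $k$, and we can label the junctions $0$ and $1$ alternately.

In $V_\sigma$, the junctions labelled $\sigma$ carry the field $b=\delta/10$, and the other junctions carry none. In both perturbations, qubits between two sites of a tunnel carry the field $\kappa=\delta/1000$. The qubit between a port and its tunnel carries a very weak field $\xi$, chosen below, if that port's junction has a field, and none otherwise. Only posts and ports are miscalibrated.

Under either perturbation, the row falls into independent open clusters. Each is an isolated port, a pair of posts, or a post and a port attached to a tunnel. Let $\tau^z_n=K_n$, and call a site occupied if $\tau^z_n=-1$. In these variables a cluster starts empty and evolves under
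$$
-\sum_nJ_n\tau^z_n+\sum_n\delta_n\tau^x_{n-1}\tau^x_n,\qquad J_n=\Delta_n+\mu_n .
$$
Its occupations determine its bit flips uniquely. We take any time
\begin{equation}
t\geq\frac{N^5}{\rho^3\delta},\qquad\rho=\left(\frac\kappa{5\Delta}\right)^{2\ell}=(5000R)^{-2\ell} . \label{eqn:time}
\end{equation}
Since $\ell\leq CNR\log R/\log N$, Eq.~(\ref{eqn:upper}) implies Eq.~(\ref{eqn:time}).

For a pair of posts with strengths $J$ and $J'$, both are occupied at time $t$ with an amplitude of modulus $(b/\Sigma)|\sin\Sigma t|$, where $\Sigma=\sqrt{(J+J')^2+b^2}\leq5\Delta$. Miscalibrating $J$ sweeps $\Sigma$ through an interval of length at least $\delta\geq\pi/t$. We choose it so that $|\sin\Sigma t|=1$, and the modulus is then at least $1/(50R)$.

{\em Tunnels:} Number the sites of a tunnel $1,\ldots,q$, where $q\leq\ell$. Let $\mathcal B$ be the matrix with the $\Delta_n$ on its diagonal and $\kappa$ just below it. Take its singular value decomposition, $\mathcal Bz_j=\omega_jy_j$ and $\mathcal B^Ty_j=\omega_jz_j$, with real unit vectors $y_j$ and $z_j$. A Jordan-Wigner transformation \cite{lsm} gives fermion modes $f_j$ with
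\begin{gather*}
H_T=\sum_j\omega_j(2f_j^\dagger f_j-1),\qquad\|f_j\ket\emptyset\|=\tfrac12\|y_j-z_j\|,\\
\tau^x_1=\sum_jy_j(1)(f_j+f_j^\dagger),\\
\tau^x_q=\sum_jz_j(q)(Pf_j+f_j^\dagger P).
\end{gather*}
Here $H_T$ is the Hamiltonian of the tunnel, $\ket\emptyset$ is its empty state and $P=\prod_n\tau^z_n$.

By Weyl's inequality, some singular value $\omega$ lies within $\delta/10+\kappa$ of the strengths of both ports. Fix it, with its mode $f$ and vectors $y,z$. Subtracting the two singular value equations gives $\|y-z\|\leq2\kappa/\Delta$. The mode is therefore almost empty initially:
\begin{equation}
\bar n=\|f\ket\emptyset\|^2\leq10^{-6}R^{-2} . \label{eqn:empty}
\end{equation}

The numbers $\pm\omega_j$ are the eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $\Delta_1,\kappa,\Delta_2,\ldots,\kappa,\Delta_q$, so they are simple. The residue at $\omega$ of the corner entry of its resolvent gives
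$$
\tfrac12|y(1)z(q)|\prod_\lambda|\omega-\lambda|=\kappa^{q-1}\prod_n\Delta_n\geq\kappa^{2q-1},
$$
where $\lambda$ runs over the other $2q-1$ eigenvalues. Each factor $|\omega-\lambda|$ is at most $5\Delta$. Hence
\begin{equation}
|y(1)|,\ |z(q)|,\ \frac{|\omega-\lambda|}{5\Delta}\ \geq\ \rho . \label{eqn:jacobi}
\end{equation}

{\em Resonant transfer:} We now move an anyon from a port into the mode $f$ by a weak resonant coupling, as in \cite{wojcik}. Choose $\omega'$ within $\delta/2$ of the strength of the adjacent post, such that $|\omega'-\omega|\geq b$ and $|\omega'-\omega_j|\geq\delta/(4N)$ for all $j$. This is possible because the excluded set has length at most $0.7\delta$. Give the port and the post the strengths $J$ and $J'$ defined by
$$
J\pm J'=\text{sgn}(\omega\pm\omega')\sqrt{(\omega\pm\omega')^2-b^2} .
$$
Then $|J-\omega|,|J'-\omega'|\leq b$, so both miscalibrations are allowed.

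Write the occupation of the port first. The Hamiltonian $H_D$ of these two sites has eigenstates
\begin{align*}
\ket g&=\cos\theta\ket{00}-\sin\theta\ket{11},\\
\ket e&=\sin\theta\ket{00}+\cos\theta\ket{11},\\
\ket+&=\cos\theta'\ket{10}+\sin\theta'\ket{01},\\
\ket-&=\cos\theta'\ket{01}-\sin\theta'\ket{10}.
\end{align*}
Their energies are $-(\omega+\omega')$, $\omega+\omega'$, $\omega-\omega'$ and $\omega'-\omega$, respectively. The angles lie in $[-\pi/4,\pi/4]$ and satisfy $\sin2\theta=b/(\omega+\omega')$ and $\sin2\theta'=b/(\omega-\omega')$. In particular $\cos(\theta+\theta')\geq\frac12$. On the port,
$$
\tau^x=\cos(\theta+\theta')(d+d^\dagger)+\sin(\theta+\theta')(d'+d'^\dagger),
$$
where $d=\ket g\!\bra++\ket-\!\bra e$ lowers the energy by $2\omega$, and $d'=\ket+\!\bra e-\ket g\!\bra-$ lowers it by $2\omega'$.

Set $(G,\zeta)=(f,y(1))$ for a port on the left of the tunnel, and $(G,\zeta)=(Pf,z(q))$ for one on the right. Choose the field between port and tunnel to be
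$$
\xi=\frac\pi{2t\zeta\cos(\theta+\theta')},\qquad|\xi|\leq\frac\pi{\rho t}\leq\delta .
$$
Its term in the Hamiltonian is $W=\bar W+W'$, where
$$
\bar W=\frac\pi{2t}\,\mathcal Y,\qquad\mathcal Y=d^\dagger G+dG^\dagger ,
$$
commutes with $H_0=H_D+H_T$. The remainder $W'$ has at most $8q$ terms, each of norm at most $|\xi|$. By Eq.~(\ref{eqn:jacobi}) and the choice of $\omega'$, each changes the energy by a definite amount of modulus at least $\rho\delta/N$. Dividing each term by that amount gives an operator $S$ with $[H_0,S]=-W'$ and $\|S\|\leq8N^2|\xi|/(\rho\delta)$.

The derivative of $e^{is(H_0+W)}(1+S)e^{-is(H_0+\bar W)}$ with respect to $s$ has norm $\|WS-S\bar W\|\leq2|\xi|\|S\|$. Integrating, and using Eq.~(\ref{eqn:time}),
\begin{align}
\|e^{-it(H_0+W)}-e^{-itH_0}e^{-i\pi\mathcal Y/2}\|&\leq2\|S\|(1+t|\xi|)\nonumber\\
&\leq210N^{-3} . \label{eqn:rwa}
\end{align}
There are at most $N$ clusters. Making this replacement in all of them changes $\beta$ by at most $420N^{-2}$.

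The operators $d$ and $G$ act on different tensor factors, and each is a two-level lowering operator. Hence $\mathcal Y^2$ is a projector and $e^{-i\pi\mathcal Y/2}=1-\mathcal Y^2-i\mathcal Y$. Project onto $\ket{01}$, the state with the port empty and the post occupied. Only $-i\mathcal Y$ changes the parity of these two sites, so the unnormalized state of the tunnel is
$$
e^{-itH_T}(Af^\dagger+A'f)\ket\emptyset,
$$
where $|A'|\leq1$ and
$$
|A|=|\bra{01}d\ket{00}|=\sin\theta\cos\theta'\geq\frac1{150R} .
$$
One of $V_0,V_1$ feeds the tunnel from the left, and the other feeds it from the right. They have the same $H_T$ and the same $f$. Since $f^2=0$, Eq.~(\ref{eqn:empty}) shows that the two resulting states have an inner product of modulus at least
\begin{equation}
\frac{1-\bar n}{(150R)^2}-\bar n\geq\frac1{(200R)^2} . \label{eqn:overlap}
\end{equation}

Finally, restrict the sum in Eq.~(\ref{eqn:beta}) to syndromes in which every post is occupied and every port is empty. For such a syndrome, $V_\sigma$ has flipped exactly those junctions that are labelled $\sigma$. The patterns produced by $V_0$ and $V_1$ have the same syndrome but differ, so they are complementary. The restricted sum factorizes. A junction between two posts contributes at least $1/(50R)$. A tunnel, which uses two junctions, contributes at least the amount in Eq.~(\ref{eqn:overlap}). By Eqs.~(\ref{eqn:count}) and (\ref{eqn:rwa}),
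$$
\beta\geq(200R)^{-k}-420N^{-2}\geq\tfrac12N^{-1/4} .
$$
This establishes Eq.~(\ref{eqn:beta}), and with it (B).

{\em Conclusions:} With stabilizer strengths arranged in blocks, the toric code withstands every sufficiently weak $X$ field for a time $\exp(\Omega(N/\log N))$. This exceeds both the logarithmic guarantee for all fields and the polynomial guarantee for random strengths in \cite{kay}. Against fields and miscalibration together, the exponent is optimal up to a universal factor, in its dependence on both the system size and the perturbation strength. In particular, on the $N\times N$ torus no disorder can make the worst-case survival time fully exponential, and no quantum recovery improves on the scaling of a majority vote. If blocks are labelled by the sum of their horizontal and vertical indices, one Hamiltonian serves for either an $X$ or a $Z$ field, provided the read-out is told which.

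We have assumed static perturbations and perfect syndrome measurements, and have made no attempt to optimize the constants. The upper bound requires $\log N\gtrsim R\log R$. Below that scale, Eq.~(\ref{eqn:lower}) gives a time $\Delta^{-1}R^{\Omega(N)}$ for fixed $\epsilon$. The upper bound also uses miscalibration to tune its resonances, and we do not know whether fields alone can achieve it. Lastly, nothing is claimed for perturbations that make the anyons interact, such as simultaneous $X$ and $Z$ fields. There, processes involving several anyons can bridge the energy mismatch at an interface \cite{oyk}, and one expects a long lifetime that does not grow with $N$ \cite{else}.

\end{document}
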